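\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exe}[theo]{Example}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}
\def\pO{\partial\Omega}
\def\e{\varepsilon}
\def\ind{\mathbf{1}}
\def\m{\bm{m}}
\def\y{\mathbf{y}}
\def\A{\mathcal{A}}
\def\PP{\mathbb{P}}
\def\sH{\mathsf{H}}
\def\sK{\mathsf{K}}
\def\sR{\mathsf{R}}
\def\sQ{\mathsf{Q}}
\def\sL{\mathsf{L}}
\def\Mo{\mathsf{M}_0}
\def\Ov{\mathsf{O}}
\def\ress{r_{\mathrm{ess}}}
\def\Prob{\operatorname{Prob}}
\def\E{\mathbb{E}}
\def\essinf{\operatorname{ess\,inf}}

\begin{document}
\title[Collisionless kinetic semigroups]{Time asymptotics for collisionless kinetic equations with a general accommodation coefficient}
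\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study free transport in a bounded $\mathcal C^1$ domain with boundary operator $\sH=(1-\beta)\sR+\beta\sK$, where $\sR$ is a reflection and $\sK$ a regular diffuse operator. Lods, Mokhtar-Kharroubi and Rudnicki constructed an asymptotically stable invariant density when $\beta$ has small oscillation, under irreducibility and local positivity assumptions. We remove these three hypotheses: $\essinf\beta>0$ is enough, and so are two geometric conditions which let $\beta$ vanish on open sets. For continuously distributed speeds and specular reflection, convergence in measure holds for an arbitrary $\beta$ on the part of phase space which meets the diffuse wall. We characterize the existence of a spectral gap and obtain algebraic rates, including the exact rate $t^{-d}$ for Maxwell's boundary condition. Of the two conjectures made by these authors, we prove the one on the essential spectral radius and disprove the one on specular reflection.
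\end{abstract}
\maketitle

\section{Introduction}

A gas whose molecules never meet can relax only through its exchanges with the wall. The $L^1$ theory of the corresponding transport equation was developed in \cite{voigt}. Its long-time behaviour, first studied for Maxwell's wall \cite{AN,AG}, was placed in a general framework by Lods, Mokhtar-Kharroubi and Rudnicki \cite{LMR}. Our aim is to lift the restrictions which their theory puts on the proportion of diffuse reflections.

The problem is
\begin{equation}\label{eq:main}
\partial_t\psi+v\cdot\nabla_x\psi=0\ \text{ in }\Omega\times V,\qquad \psi_{|\Gamma_-}=\sH(\psi_{|\Gamma_+}),\qquad \psi_{|t=0}=f,
\end{equation}
where $\Omega\subset\R^d$, $d\geq2$, is a bounded open set of class $\mathcal C^1$, $V$ is the support of an orthogonally invariant measure $\m$, and $\Gamma_\pm$ are the outgoing and incoming parts of $\pO\times V$. The boundary operator is
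$$\sH=\alpha\sR+\beta\sK,\qquad \alpha=1-\beta,$$
with $\sR$ a reflection, $\sK$ a regular stochastic diffuse operator and $\beta:\pO\to[0,1]$ a measurable \emph{accommodation coefficient}. Problem \eqref{eq:main} is governed by a positive semigroup $U(t)=U_\sH(t)$ on $X=L^1(\Omega\times V,\d x\otimes\m)$.

Let $\Mo$ be the operator which carries a flux from $\Gamma_-$ to $\Gamma_+$ along chords. It is shown in \cite[Theorem 5.6]{LMR} that $\ress(\Mo\sH)<1$ provided
\begin{equation}\label{eq:osc}
\essinf\beta>1+\|\beta\|_\infty-\sqrt{1+\|\beta\|_\infty^2}.
\end{equation}
The main existence result, \cite[Theorem 6.7]{LMR}, gives an invariant density under \eqref{eq:osc}, irreducibility of $\Mo\sH$, and the condition on slow particles
\begin{equation}\label{eq:A1}
\mathrm{Range}(\sK)\subset L^1(\Gamma_-,|v|^{-1}\d\mu),
\end{equation}
where $\mu$ is the flux measure. This density attracts all others if moreover the kernel of $\sK$ is locally positive and $\m$ is Lebesgue measure on a shell or a sphere \cite[Theorem 7.5, Remark 8.2]{LMR}. Two conjectures are made in \cite[Remark 5.8]{LMR}. The first is that $\essinf\beta>0$ implies $\ress(\Mo\sH)<1$. The second is that, for specular reflection, the operators
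\begin{equation}\label{eq:conj}
\sK(\Mo\sR)^i\Mo\sK(\Mo\sR)^j\Mo\sK,\qquad i,j\geq1,
\end{equation}
are weakly compact.

Later work has dealt with particular operators $\sH$. For Maxwell's boundary condition with $\inf\beta>0$ in a $\mathcal C^2$ domain, Bernou \cite{B} ($d=2,3$, continuous temperature) and Bernou and Fournier \cite{BF} (constant temperature) obtained the rate $t^{-d}$ up to logarithmic factors. The rate $t^{-d}$ itself was known in balls \cite{KLT,Kuo}. For $\beta\equiv1$ and general kernels, Lods and Mokhtar-Kharroubi \cite{LM1} obtained algebraic rates under irreducibility and a high-frequency hypothesis; for Maxwell's kernel their rate is $o(t^{1-d})$. When $0\notin V$, they proved exponential convergence for $\beta\equiv 1$, isotropic kernels, absolutely continuous $\m$ and $\mathcal C^{1,\gamma}$ domains with $\gamma>1/2$, and left quasi-compactness in the partly diffuse case as a conjecture \cite[Appendix A]{LM2}.

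Our results are as follows.
\begin{enumerate}
\item \emph{Existence and convergence.} Assume only $\essinf\beta>0$. Then there is a positive projection $\PP$ of finite rank such that
$$\lim_{t\to\infty}\big\|\ind_{\{|v|\geq\e\}}(U(t)f-\PP f)\big\|=0\qquad(f\in X,\ \e>0).$$
Under \eqref{eq:A1}, an invariant density exists and $U(t)f\to\PP f$ in $X$. The lower bound on $\beta$ can be replaced by a visibility condition (VIS) and a geometric control condition (GC); see Theorem \ref{th:exist}.

\item \emph{Arbitrary accommodation.} Assume either that $\beta>0$ a.e., or that $\beta$ is arbitrary, $\m$ is absolutely continuous and the reflection law does not depend on the speed. Then every solution carried by the trajectories which meet $\{\beta>0\}$ converges locally in measure (Theorem \ref{th:conv}). For Maxwell's condition the convergence is in norm, whatever $\beta$ is (Corollary \ref{cor:max}).

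\item \emph{Rates.} If $0\notin V$ and (VIS) holds, the semigroup is quasi-compact if and only if (GC) holds. If $0\in V$ we obtain algebraic rates with no logarithmic loss. For Maxwell's condition with $\essinf\beta>0$ the exact rate is $t^{-d}$ in every $\mathcal C^1$ domain. See Section \ref{sec:rates}.

\item \emph{The two conjectures.} The first one is true. More precisely, if $\beta>0$ a.e., then
$$\ress(\Mo\sH)<1\iff r_\sigma(\Mo\alpha\sR)<1,$$
where $r_\sigma$ is the spectral radius (Theorem \ref{th:ress}). The second one is false, even in smooth strictly convex domains (Example \ref{ex:focus}).
\end{enumerate}

The statement with no hypothesis at all on $\beta$ is false. A one-speed model can have periodic solutions (Example \ref{ex:periodic}), and it can lack an invariant density although $\beta$ vanishes at two points only (Example \ref{ex:null}).

The first conjecture needs only a positivity argument. The other results rest on three ideas. We observe the particle only at its diffuse reflections; the resulting chain can be quasi-compact when $\Mo\sH$ is not. We show that three consecutive diffuse reflections regularize the collision time as well as the position and the velocity. Finally, a device of Mineka \cite{Min} turns a small amount of randomness in the collision times into convergence.

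We do not know the best bound on $\ress(\Mo\sH)$ within the class of reflection laws, nor whether one-speed models with specular reflection can oscillate when (VIS) fails. The constants in our rates are not explicit.

Section \ref{sec:set} fixes the setting. Sections \ref{sec:wc} and \ref{sec:ress} contain the compactness and spectral results. Convergence, invariant densities and rates occupy Sections \ref{sec:conv}, \ref{sec:inv} and \ref{sec:rates}, and the counterexamples are in Section \ref{sec:ex}. Two general lemmas are proved in the Appendix.

\section{Setting and preliminary estimates}\label{sec:set}

\subsection{Boundary operators}
The measure $\m$ is finite on bounded sets and has no atom at $0$. In polar coordinates $v=r\omega$ we write $\m(\d v)=\m_0(\d r)\sigma(\d\omega)$. Here $\sigma$ is the surface measure of $\mathbb S^{d-1}$; that of $\pO$ is denoted by $\pi$. Let $n(x)$ be the outer normal, $D$ the diameter of $\Omega$, and
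$$\Gamma_\pm=\{(x,v)\in\pO\times V:\pm v\cdot n(x)>0\},\qquad \d\mu=|v\cdot n(x)|\,\pi(\d x)\m(\d v).$$
We write $\Gamma_\pm(x)$ for the sections of $\Gamma_\pm$ and $L^1_\pm=L^1(\Gamma_\pm,\mu)$. The symbol $\|\cdot\|$ stands for $L^1$, total variation and operator norms. A density is a nonnegative function of integral one, and an operator is stochastic if it maps densities to densities.

For $(x,v)\in\Gamma_-$, let $\tau_+(x,v)=\inf\{s>0:x+sv\notin\Omega\}$ and $\y(x,v)=x+\tau_+(x,v)v$. By \cite[Proposition 2.2]{LMR},
\begin{equation}\label{eq:int}
\int_{\Omega\times V}h\,\d x\,\m(\d v)=\int_{\Gamma_-}\int_0^{\tau_+(x,v)}h(x+sv,v)\,\d s\,\d\mu ,
\end{equation}
and $(x,v)\mapsto(\y(x,v),v)$ is, up to null sets, a $\mu$-preserving bijection from $\Gamma_-$ onto $\Gamma_+$. It induces the stochastic operator $\Mo:L^1_-\to L^1_+$.

The reflection is $\sR\varphi(x,v)=\varphi(x,\mathcal V(x,v))$, where $(x,v)\mapsto(x,\mathcal V(x,v))$ is a bimeasurable $\mu$-preserving bijection from $\Gamma_-$ onto $\Gamma_+$ with $|\mathcal V(x,v)|=|v|$. We do not require it to be smooth. The diffuse operator is
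$$\sK\varphi(x,v)=\int_{\Gamma_+(x)}k(x,v,v')\varphi(x,v')\,|v'\cdot n(x)|\,\m(\d v'),$$
where $\kappa_{x,v'}(\d v)=k(x,v,v')|v\cdot n(x)|\m(\d v)$ is a probability on $\Gamma_-(x)$. Throughout, $\beta$ is not a.e.\ zero and $\sK$ is \emph{regular} \cite[Definition 3.5]{LMR}, that is,
\begin{equation}\label{eq:reg}
\lim_{M\to\infty}\ \sup_{(x,v')\in\Gamma_+}\kappa_{x,v'}\{v:\ |v|\geq M\text{ or }k(x,v,v')\geq M\}=0.
\end{equation}

Given $(x,v')\in\Gamma_+$ and $M\geq1$, call $v\in\Gamma_-(x)$ \emph{$M$-good} if
$$k(x,v,v')\leq M,\qquad 1/M\leq|v|\leq M,\qquad|\y(x,v)-x|\geq1/M.$$
On $M$-good velocities we have $\kappa_{x,v'}\leq M^2\m$.

\begin{lemme}\label{lem:good}
The $\kappa_{x,v'}$-probability of being $M$-good tends to $1$ as $M\to\infty$, uniformly in $(x,v')$. Moreover, for $x\in\pO$ and any Borel function $g\geq0$ on $\pO$,
\begin{equation}\label{eq:proj}
\int_{\{\omega\cdot n(x)<0,\ |\y(x,\omega)-x|\geq1/M\}}g(\y(x,\omega))\,\sigma(\d\omega)\leq M^{d-1}\int_{\pO}g\,\d\pi .
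\end{equation}
\end{lemme}

\begin{proof}
Since $\pO$ is compact and $\mathcal C^1$, we have $(y-x)\cdot n(x)=o(|y-x|)$ uniformly for $x,y\in\pO$. Chords from $x$ shorter than $1/M$ therefore have their directions in an equatorial band whose measure tends to $0$ uniformly in $x$. Also $\m\{|v|<1/M\}\to0$. By \eqref{eq:reg}, for each $\eta>0$ there is $M_1$ with $\kappa_{x,v'}(B)\leq\eta+M_1^2\,\m(B\cap\{|v|\leq M_1\})$ for all $B$ and $(x,v')$. This gives the first claim. The second holds because $y\mapsto(y-x)/|y-x|$ is $M$-Lipschitz on $\{|y-x|\geq1/M\}$ and sends $\y(x,\omega)$ to $\omega$.
\end{proof}

\subsection{The underlying process}
Consider a particle which moves freely in $\Omega$. On reaching the wall in the state $(x,v')$, it leaves with velocity $\mathcal V(x,\cdot)^{-1}v'$ with probability $\alpha(x)$. With probability $\beta(x)$ it makes a \emph{diffuse reflection} and leaves with a velocity of law $\kappa_{x,v'}$. Let $\xi(t)$ be its state. If $\xi(0)$ has density $f$, then $U(t)f$ is the density of $\xi(t)$ on the event that there are finitely many collisions in $[0,t]$; see \cite[Section 7.1]{LMR}. Indeed, splitting according to the number of collisions gives the expansion of \cite{AL}, whose Laplace transform is the resolvent series \cite[(2.1)]{LMR}.

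We always start the particle from a density on $\Omega\times V$ or on $\Gamma_-$. Its state at each collision then has a density, so $\mu$-null sets play no role. Let $T_1<T_2<\cdots$ be the times of the diffuse reflections and $Z_n\in\Gamma_-$ the state just after $T_n$. Let $\mathcal F_n$ be the history up to $T_n$, excluding the choice of the new velocity.

The motion with $\beta\equiv0$ is the \emph{billiard flow} $\Phi_t$. Let $w_t(x,v)$ be the product of the values of $\alpha$ at the collisions of the billiard trajectory of $(x,v)$ during $(0,t]$. It is the probability of no diffuse reflection in $(0,t]$. Thus
$$S(t)f=(w_tf)\circ\Phi_{-t}$$
is a semigroup with $0\leq S(t)\leq U(t)$. Finally, let $\A\subset\Omega\times V$ be the union of the billiard trajectories which meet $\{\beta>0\}$.

\begin{lemme}\label{lem:rec}
The flow $\Phi_t$ is a.e.\ defined for all $t\in\R$ and preserves $\d x\otimes\m$. Along a.e.\ trajectory in $\A$, the products of $\alpha$ over the future collisions and over the past collisions both vanish. There is $\theta<1$, independent of the initial law, such that
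\begin{equation}\label{eq:Tn}
\Prob(T_n\leq t)\leq e^t\theta^{n-1}.
\end{equation}
The semigroup $U(t)$ is stochastic.
\end{lemme}

\begin{proof}
The billiard map of $\Gamma_-$ preserves $\mu$ and the sets $\{|v|\leq M\}$, which have finite measure. By Poincar\'e recurrence, on almost every orbit, a nonnegative function either vanishes identically or has infinite sum in both time directions. Apply this to $\tau_+$ and to $\beta$. With \eqref{eq:int}, this proves the first two claims.

By Lemma \ref{lem:good} there is $M$ such that, given $\mathcal F_n$, we have $T_{n+1}-T_n\geq M^{-2}$ with probability at least $1/2$. Hence $\E e^{-T_n}\leq\theta^{n-1}$ with $\theta=(1+e^{-1/M^2})/2$, which gives \eqref{eq:Tn}. So on $[0,t]$ the particle follows finitely many pieces of billiard trajectories, each with finitely many collisions.
\end{proof}

The space $L^1(\A)$ is invariant, and for a particle starting there all $T_n$ are a.s.\ finite. Outside $\A$ the semigroup is the billiard flow and $\sK$ has no effect.

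\subsection{The assumptions}
\begin{defi}
We shall use the following conditions.
\begin{itemize}
\item[(VIS)] There is $c_0>0$ such that $\int\beta(\y(x,v))\,\kappa_{x,v'}(\d v)\geq c_0$ for a.e.\ $(x,v')\in\Gamma_+$ with $\beta(x)>0$.
\item[(GC)] There are $c,C>0$ such that $w_t(x,v)\leq Ce^{-ct\min(1,|v|)}$ for a.e.\ $(x,v)\in\Omega\times V$ and all $t\geq0$.
\item[(AC)] $\m$ is absolutely continuous, and the direction of $\mathcal V(x,v)$ depends only on $x$ and on the direction of $v$.
\end{itemize}
\end{defi}

Condition (AC) does not involve $\beta$, and its second half holds for specular and bounce-back reflection. Condition (GC) is a boundary analogue of the control condition for the linear Boltzmann equation \cite{BS,HL}. It implies $\A=\Omega\times V$. Its bound also holds a.e.\ on $\Gamma_-$, by \eqref{eq:int} and the identity $w_t(x,v)=w_{t-s}(x+sv,v)$ for small $s>0$.

\begin{lemme}\label{lem:auto}
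If $\beta>0$ a.e., then $\A=\Omega\times V$ and {\rm(VIS)} holds. If $\essinf\beta>0$, then {\rm(GC)} holds too.
\end{lemme}

\begin{proof}
The claim on $\A$ is clear. Choose $M$ so that $M$-good velocities have probability at least $3/4$. By \eqref{eq:proj},
$$\kappa_{x,v'}\{\beta(\y(x,v))<\delta\}\leq\tfrac14+M^{d+1}\m_0([0,M])\,\pi\{\beta<\delta\}.$$
This is at most $1/2$ for small $\delta$, and we take $c_0=\delta/2$. For (GC), note that there are at least $\lfloor t|v|/D\rfloor$ collisions in $(0,t]$.
\end{proof}

\begin{exe}
Take a ball, specular reflection and Maxwell's kernel. Let $\beta=0$ on a cap smaller than a hemisphere and $\beta=1$ elsewhere. Then (VIS) is clear. The collision points of a billiard trajectory advance by a fixed angle along a great circle, so they leave the cap within a bounded path length. Thus (GC) holds as well.
\end{exe}

\section{Weak compactness in space and time}\label{sec:wc}

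We use three classical facts on $L^1$ spaces \cite[Sections IV.8 and VI.8]{DS}. A set which lies, for each $\eta>0$, within distance $\eta$ of an order interval is relatively weakly compact. A positive operator dominated by a weakly compact one is weakly compact. The product of two weakly compact operators is compact.

Given $(x_0,v')\in\Gamma_+$, define three consecutive diffuse reflections by
$$v_0\sim\kappa_{x_0,v'},\quad x_1=\y(x_0,v_0),\quad v_1\sim\kappa_{x_1,v_0},\quad x_2=\y(x_1,v_1),\quad v_2\sim\kappa_{x_2,v_1},$$
and let $\tau=\tau_+(x_0,v_0)+\tau_+(x_1,v_1)$ be the elapsed time.

\begin{propo}\label{prop:three}
For each $\eta>0$ there is $C$ with the following property. For a.e.\ $(x_0,v')$ there is an event $G$ of probability at least $1-\eta$ on which $\tau,|v_1|,|v_2|\leq C$ and such that, restricted to $G$,
$$\mathrm{law}(x_1,v_1)\leq C\,\pi\otimes\m,\qquad\mathrm{law}(\tau,x_2,v_2)\leq C\,\d t\otimes\pi\otimes\m .$$
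\end{propo}

\begin{proof}
Fix $M$ so that $v_0,v_1,v_2$ are all $M$-good with probability at least $1-\eta/2$. On this event the first bound follows from \eqref{eq:proj}.

Write $v_i=r_i\omega_i$. Then $\tau=\phi(x_1)$, where
$$\phi(y)=\frac{|y-x_0|}{r_0}+\frac{|x_2-y|}{r_1},\qquad\nabla\phi(x_1)=\frac{\omega_0}{r_0}-\frac{\omega_1}{r_1}.$$
Let $\nabla_{\!T}$ be the tangential gradient on $\pO$. Given $v_0$ and $r_1\leq M$, the inequality $|\nabla_{\!T}\phi(x_1)|<\delta$ confines the tangential part of $\omega_1$ to a ball of radius $M\delta$. The $\sigma$-measure of such a set tends to $0$ with $\delta$, uniformly in the centre of the ball. So for some $\delta>0$ independent of $(x_0,v')$, the event
$$G=\{v_0,v_1,v_2\text{ are $M$-good and }|\nabla_{\!T}\phi(x_1)|\geq\delta\}$$
has probability at least $1-\eta$.

For fixed $x_0,x_2\in\pO$ and $r_0,r_1\in[1/M,M]$, put
$$\Sigma=\{y\in\pO:\ |y-x_0|\geq1/M,\ |y-x_2|\geq1/M,\ |\nabla_{\!T}\phi(y)|\geq\delta\}.$$
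We claim that, with $C_1$ independent of these four parameters,
\begin{equation}\label{eq:level}
\pi\{y\in\Sigma:\phi(y)\in I\}\leq C_1|I|\qquad\text{for all Borel sets }I\subset\R.
\end{equation}
At distance at least $1/(2M)$ from $x_0$ and $x_2$, the functions $\nabla\phi$ are uniformly bounded and uniformly Lipschitz. We can therefore cover $\pO$ by finitely many $\mathcal C^1$ graphs over cubes, independent of the parameters, so small that the following holds. On each graph which meets $\Sigma$, one partial derivative of $\phi$ in the chart has modulus at least $\delta/(2d)$ throughout the cube. Integrating first in this variable gives \eqref{eq:level}.

Now apply \eqref{eq:proj} to $\omega_1$ and then to $\omega_0$. For a Borel set $B$, the probability of $G\cap\{(\tau,x_2,v_2)\in B\}$ is at most
$$M^{2d+4}\int\pi\{y\in\Sigma:(\phi(y),x_2,v_2)\in B\}\ \pi(\d x_2)\,\m(\d v_2)\,\m_0(\d r_0)\,\m_0(\d r_1),$$
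where $r_0,r_1$ range over $[1/M,M]$. We conclude by \eqref{eq:level}.
\end{proof}

\begin{cor}\label{cor:wc}
The operator $\sK\Mo\sK$ is weakly compact. Moreover, fix $t>0$, let $(x_0,v')$ have any density, and let $T\in[0,t]$ be any random time determined before $v_0$ is drawn. The positive measures dominated by the resulting laws of $(T+\tau,x_2,v_2)$ form a relatively weakly compact subset of $L^1(\R\times\Gamma_-,\d t\otimes\mu)$.
\end{cor}

\begin{proof}
Up to an error $\eta$ in norm, these measures are dominated by $C\,\d t\otimes\pi\otimes\m$ restricted to $[0,t+C]\times(\Gamma_-\cap\{|v|\leq C\})$. This is a finite measure with a density with respect to $\d t\otimes\mu$. The same argument applies to $(x_1,v_1)$.
\end{proof}

The first assertion is \cite[Theorem 5.1]{LMR}. The passage from directions to boundary points is standard, and was used in \cite{LM2} to give a short proof of that theorem in $\mathcal C^{1,\gamma}$ domains.

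\section{The essential spectral radius of the boundary operator}\label{sec:ress}

For an operator $B$ on $L^1$, the number $\ress(B)$ is the limit of the $n$-th root of the distance from $B^n$ to the compact operators. Weakly compact perturbations do not change it (see the proof of \cite[Theorem 5.6]{LMR}). Hence, for weakly compact $W$,
\begin{equation}\label{eq:up}
\ress(B)^n\leq\|B^n-W\|.
\end{equation}
Conversely, let $f_j$ be densities and $A_j$ sets whose measures tend to $0$. By uniform integrability of $(Wf_j)$,
\begin{equation}\label{eq:low}
\|B-W\|\geq\limsup_j\int_{A_j}Bf_j .
\end{equation}
Suppose in particular that $B$ dominates $B_0:f\mapsto(af)\circ\Phi^{-1}$, where $a\geq0$ and $\Phi$ is a measure-preserving bijection of a non-atomic space. Concentrating $f_j$ where $a$ is close to $\|a\|_\infty$ gives
\begin{equation}\label{eq:shift}
\|B-W\|\geq\|a\|_\infty=\|B_0\|.
\end{equation}

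\begin{theo}\label{th:ress}
{\rm(i)} If $\beta\geq\beta_0>0$ a.e.\ and $\alpha_0=1-\beta_0$, then
$$\ress(\Mo\sH)\leq\lambda:=\tfrac12\Big(\alpha_0+\sqrt{\alpha_0^2+4\alpha_0\beta_0}\Big)<1.$$
This holds for every stochastic operator $\sR:L^1_+\to L^1_-$, and $\lambda$ is the best constant in that class.

{\rm(ii)} Under {\rm(VIS)}, $\ress(\Mo\sH)<1$ if and only if $r_\sigma(\Mo\alpha\sR)<1$.
\end{theo}

\begin{proof}
(i) Since $\sH\geq\beta_0\sK$, we have $\Mo\sH=\beta_0\Mo\sK+\alpha_0B$ with $B$ stochastic. Expand the $n$-th power. By Corollary \ref{cor:wc}, every word with two adjacent factors $\Mo\sK$ is weakly compact. The other words have total weight $p_n$, where
$$p_0=p_1=1,\qquad p_n=\alpha_0p_{n-1}+\alpha_0\beta_0p_{n-2}.$$
Thus $p_n^{1/n}\to\lambda$, and \eqref{eq:up} gives the bound. We have $\lambda<1$ because $\alpha_0+\alpha_0\beta_0=1-\beta_0^2<1$.

For optimality, let $\Omega$ be a ball, $V=\mathbb S^{d-1}$ and $\beta\equiv\beta_0$. Fix $b\in\pO$ and put $\Sigma_\e=\{z\in\pO:|z-b|<\e\}$. Let $\sR$ send a particle which arrives at $y$ from $x$ towards a uniformly distributed point of $\Sigma_{\min(|x-b|,|y-b|)}$. Let $A_\e\subset\Gamma_+$ be the set of chords with at least one end in $\Sigma_\e$, so that $\mu(A_\e)\to0$. The operator $\Mo\sR$ turns chords of $A_\e$ into chords arriving in $\Sigma_\e$, and $\Mo\sK$ turns the latter into chords of $A_\e$. So if the density $f_\e$ is carried by chords arriving in $\Sigma_\e$, then $\int_{A_\e}(\Mo\sH)^nf_\e\geq p_n$. By \eqref{eq:low}, $\ress(\Mo\sH)\geq\lambda$.

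(ii) Applying \eqref{eq:shift} to the powers gives $\ress(\Mo\sH)\geq r_\sigma(\Mo\alpha\sR)$. Conversely, suppose $\|(\Mo\alpha\sR)^n\|\leq1/2$. The operator
$$W=\sum_{j=0}^{n-1}(\Mo\sH)^{n-1-j}(\Mo\beta\sK)^2(\Mo\alpha\sR)^j$$
is weakly compact, and $0\leq W\leq(\Mo\sH)^{n+1}$. For a density $\varphi$, (VIS) gives
$$\|W\varphi\|\geq c_0\sum_{j=0}^{n-1}\|\beta(\Mo\alpha\sR)^j\varphi\|=c_0\big(1-\|(\Mo\alpha\sR)^n\varphi\|\big)\geq c_0/2.$$
Hence $\|(\Mo\sH)^{n+1}-W\|\leq1-c_0/2$, and \eqref{eq:up} applies.
\end{proof}

\section{Convergence for a general accommodation coefficient}\label{sec:conv}

Let $F\subset\A$ be the largest support of an invariant density in $L^1(\A)$, with $F=\varnothing$ if there is none.

\begin{theo}\label{th:conv}
Assume {\rm(VIS)} or {\rm(AC)}. There is a positive contractive projection $\PP$ of $L^1(\A)$ onto its invariant functions such that, for every $f\in L^1(\A)$, as $t\to\infty$,
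$$\ind_FU(t)f\to\PP f\ \text{ in norm},\qquad\ind_{\A\setminus F}U(t)f\to0\ \text{ locally in measure}.$$
In particular, if the semigroup is irreducible and has an invariant density $\Psi$, then $\|U(t)f-\Psi\|\to0$ for every density $f$.
\end{theo}

The proof measures the randomness of the times $T_n$ as follows. Let $p$ be a finite positive measure on $\R\times E$, and let $\vartheta_sp$ be its translate by $s$ in the first variable. Define its \emph{overlap}
$$\Ov(p)=\int_{-1}^1\|p\wedge\vartheta_sp\|\,\d s .$$
The overlap is nondecreasing in $p$ and translation invariant. It does not decrease if the second variable is replaced by a function of itself. The overlap of a mixture is at least the mean of the overlaps. If $p=p_e(\d t)\nu(\d e)$, then $\Ov(p)=\int\Ov(p_e)\,\nu(\d e)$.

Suppose that $\nu$ is finite and that each $p_e$ has a density $q\leq h(e)$ supported in an interval of length $L(e)$, with $h(e)(L(e)+1)\leq C$. Then
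\begin{equation}\label{eq:ov}
\Ov(p)\geq\frac{\|p\|^2}{C\,\nu(E)} .
\end{equation}
Indeed, cover the support of $q$ by at most $L+1$ disjoint unit intervals $I$. Then
$$\Ov(p_e)=\iint_{|t-t'|\leq1}q(t)\wedge q(t')\,\d t\,\d t'\geq\frac1h\sum_I\Big(\int_Iq\Big)^2\geq\frac{\|p_e\|^2}{C},$$
and \eqref{eq:ov} follows from the Cauchy--Schwarz inequality in $e$.

\begin{lemme}\label{lem:ov}
Let $j=3$ under {\rm(VIS)} and $j=2$ under {\rm(AC)}. There is $c>0$ such that the conditional law of $(T_{n+j}-T_n,Z_{n+j})$ given $Z_n$ a.s.\ has overlap at least $c$.
\end{lemme}

\begin{proof}
By the properties above, it suffices to bound the overlap of the law of $(T_{n+j}-T_{n+1},Z_{n+j})$ given $\mathcal F_{n+1}$.

\emph{Under {\rm(VIS)}.} This law dominates the law of $(\tau,x_2,v_2)$ in Proposition \ref{prop:three}, weighted by $\ind_G\,\beta(x_1)\beta(x_2)$. Using (VIS) twice, $\E[\beta(x_1)\beta(x_2)]\geq c_0^2$. With $\eta=c_0^2/2$, the weighted law has mass at least $c_0^2/2$. We apply \eqref{eq:ov} with $\nu=\pi\otimes\m$ restricted to $\{|v|\leq C\}$.

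\emph{Under {\rm(AC)}.} Let $r\omega$ and $u$ be the velocities drawn at $T_{n+1}$ and $T_{n+2}$. Take an independent variable $\zeta$, uniform on $(0,1)$. We may realize $T_{n+2}$ as the first collision after $T_{n+1}$ at which the running product of the values of $\alpha$ falls below $\zeta$. By (AC), the point reached and the length $\ell$ travelled are functions of $(\omega,\zeta)$ only. So $T_{n+2}-T_{n+1}=\ell/r$, and $Z_{n+2}$ is a function of $e=(\omega,\zeta,u)$.

Write $\m_0(\d r)=g(r)\d r$. Keep only the event that both velocities are $M$-good and $g(r)\leq M'$. For suitable constants $M$ and $M'$ it has probability at least $1/2$. On this event $\ell\geq1/M$, and $(r,e)$ has density at most $M^4M'$ with respect to $\d r\otimes\nu$, where $\nu=\sigma\otimes\d\zeta\otimes\ind_{\{|u|\leq M\}}\m$. In the variable $t=\ell/r$, the density is at most $h=M^6M'/\ell$ and is supported in $[0,M\ell]$. Since $h(M\ell+1)\leq2M^7M'$, \eqref{eq:ov} applies.
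\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
By Lemma \ref{lem:abstract}, it is enough to prove that
\begin{equation}\label{eq:asreg}
\lim_{t\to\infty}\|U(t+s)f-U(t)f\|=0
\end{equation}
for every density $f\in L^1(\A)$ and $s>0$.

Put $\hat T_i=T_{1+ij}$ and $\hat Z_i=Z_{1+ij}$. This is a Markov renewal process. Given $\hat T_0$ and the whole chain $(\hat Z_i)$, the increments $\hat T_i-\hat T_{i-1}$ are independent, with laws $\nu_i$ depending only on $(\hat Z_{i-1},\hat Z_i)$. By Lemma \ref{lem:ov} and disintegration,
$$\E\big[\Ov(\nu_i)\mid\hat Z_0,\dots,\hat Z_{i-1}\big]\geq c.$$
As $\Ov(\nu_i)\leq2$, the event $\Ov(\nu_i)\geq c/2$ has conditional probability at least $c/4$. It therefore occurs infinitely often, a.s. By Lemma \ref{lem:mineka}, the measures $\rho_n=\nu_1*\dots*\nu_n$ satisfy $\|\vartheta_s\rho_n-\rho_n\|\to0$ a.s. So the law $p_n$ of $(\hat T_n,\hat Z_n)$ satisfies
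$$\|\vartheta_sp_n-p_n\|\leq\E\|\vartheta_s\rho_n-\rho_n\|\longrightarrow0.$$
The Markov property at $\hat T_n$ gives
$$\|U(t+s)f-U(t)f\|\leq\|\vartheta_sp_n-p_n\|+2\Prob(\hat T_n>t).$$
Letting $t\to\infty$ and then $n\to\infty$ proves \eqref{eq:asreg}.
\end{proof}

\section{Invariant densities and sweeping}\label{sec:inv}

Positive operators are extended to nonnegative measurable functions by monotone convergence. Here is the main result of the paper. By Lemma \ref{lem:auto}, both (VIS) and (GC) hold if $\essinf\beta>0$.

\begin{theo}\label{th:exist}
Assume {\rm(VIS)}. There are finitely many nonzero invariant functions $\Psi_1,\dots,\Psi_N:\A\to[0,\infty)$, with $N\geq1$ and disjoint supports, such that:
\begin{enumerate}
\item[(i)] The range of $\PP$ is spanned by those $\Psi_j$ which are integrable.
\item[(ii)] For $f\in L^1(\A)$ and $s>0$, $U(t)f\to\PP f$ in $L^1(\{w_s\leq1/2\})$.
\item[(iii)] Under {\rm(GC)}, $U(t)f\to\PP f$ in $L^1(\{|v|\geq\e\})$ for all $f\in X$ and $\e>0$.
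\item[(iv)] Under {\rm(GC)} and \eqref{eq:A1}, every $\Psi_j$ is integrable and $\|U(t)f-\PP f\|\to0$ for all $f\in X$.
\end{enumerate}
If $\Mo\sH$ is irreducible, then $N=1$ and $\Psi_1>0$ a.e.\ on $\Omega\times V$.
\end{theo}

The chain $(Z_n)$ has transition operator
$$\sQ=\sK\beta\Mo\sL,\qquad\text{where}\quad\sL=\sum_{n\geq0}(\alpha\sR\Mo)^n .$$
The operator $\sL$ need not be bounded. By Lemma \ref{lem:rec}, however, $\beta\Mo\sL$ and $\sQ$ are stochastic on $Y=L^1(\Gamma_-\cap\{\beta>0\})$. The next lemma is a form of the cycle formula for regenerative processes \cite[Chapter VI]{As}. It does not use (VIS).

\begin{lemme}\label{lem:cycle}
Let $u\in Y$ be a density with $\sQ u=u$. Define $\Psi(x+sv,v)=\sL u(x,v)$ for $(x,v)\in\Gamma_-$ and $0<s<\tau_+(x,v)$. Then $\Psi$ is invariant and finite a.e., and $\int(1-w_s)\Psi\leq s$ for all $s>0$. If the particle starts from the law $u$, then for all $h\geq0$
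\begin{equation}\label{eq:cycle}
\int_{\Omega\times V}h\Psi=\E\int_0^{T_1}h(\xi(t))\,\d t .
\end{equation}
\end{lemme}

\begin{proof}
Formula \eqref{eq:cycle} follows from \eqref{eq:int} by summing over the chords travelled before $T_1$. For bounded $h\geq0$, the Markov property gives $\int h\,U(s)\Psi=\E\int_s^{T_1+s}h(\xi(t))\,\d t$. Since $Z_1$ has law $u$, the integrals of $h(\xi(t))$ over $[0,s]$ and over $[T_1,T_1+s]$ have the same finite expectation. Hence $U(s)\Psi=\Psi$. Taking $h=1-w_s$ in \eqref{eq:cycle} gives
$$\int(1-w_s)\Psi=\E\int_0^{T_1}\ind_{\{T_1\leq t+s\}}\d t\leq s.$$
Finally, $\Psi$ is carried by $\A$, where $w_s\to0$ a.e. So $\Psi$ is finite a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
$\bullet$ \emph{First step: $\sQ$ is quasi-compact.} The operator $W=\beta\sK\Mo\sK(\beta\Mo\sL)$ is weakly compact and $0\leq W\leq\sQ^2$. By (VIS), $\|Wu\|\geq c_0$ for every density $u\in Y$. So $\|\sQ^2-W\|\leq1-c_0$ and $\ress(\sQ)<1$.

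By the uniform ergodic theorem \cite{YK}, the Ces\`aro means of a contraction with $\ress<1$ converge in norm to a finite-rank projection onto its fixed space. Here this projection is stochastic, hence nonzero. The fixed space of a stochastic operator is a sublattice. It therefore has a basis of densities $u_1,\dots,u_N$ with disjoint supports $E_1,\dots,E_N$. Each $L^1(E_j)$ is invariant under $\sQ$, and we have:
\begin{enumerate}
\item[(a)] For a density $u\in L^1(E_j)$, $\sum_n\sQ^nu>0$ a.e.\ on $E_j$, since the Ces\`aro means converge to $u_j$.
\item[(b)] Almost surely $Z_n\in\bigcup_jE_j$ for large $n$, since the mass of $\sQ^nu$ outside this set is nonincreasing and has Ces\`aro limit $0$.
\end{enumerate}

$\bullet$ \emph{Second step: the functions $\Psi_j$.} Let $\Psi_j$ be associated with $u_j$ by Lemma \ref{lem:cycle}, and let $F_j=\{\Psi_j>0\}$. Let $h(x,v)$ be the probability that $Z_1\notin E_j$ when starting from $(x,v)$. By \eqref{eq:cycle}, $\int h\Psi_j=0$. So a particle starting in $F_j$ has $Z_1\in E_j$, and the sets $F_j$ are disjoint.

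For a density $f\in L^1(F_j)$, let $u$ be the density of $Z_1$. The occupation density $\int_0^\infty U(t)f\,\d t$ dominates the extension along chords of $\sL\sum_n\sQ^nu$. By (a), it is positive a.e.\ on $F_j$. Thus the semigroup is irreducible on $L^1(F_j)$.

We have $\sH\Mo\sL u_j=\sL u_j-u_j+\sQ u_j=\sL u_j$. So a particle leaving the wall from $\{\sL u_j>0\}\supset E_j$ stays in $F_j$. By (b),
\begin{equation}\label{eq:absorb}
\big\|\ind_{\A\setminus\bigcup_jF_j}U(t)f\big\|\to0\qquad(f\in L^1(\A)).
\end{equation}
The same identity shows that $\Mo\sL u_j$ is invariant under $\Mo\sH$. If that operator is irreducible, then $F_j=\Omega\times V$ and $N=1$.

$\bullet$ \emph{Third step: proof of {\rm(i)}.} By \eqref{eq:absorb}, an invariant function in $L^1(\A)$ is a sum of invariant functions carried by the sets $F_j$. Suppose $F_j$ carries an invariant density $g$. By irreducibility, $g>0$ on $F_j$ and $g$ spans the invariant functions of $L^1(F_j)$ (see the proof of Lemma \ref{lem:abstract}). For $a>0$, the function $\Psi_j\wedge ag$ is integrable and subinvariant, hence invariant. So $(\Psi_j/g)\wedge a$ is constant on $F_j$ for every $a$, and $\Psi_j$ is a multiple of $g$.

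$\bullet$ \emph{Fourth step: proof of {\rm(ii)--(iv)}.} Let $f\geq0$, $\eta>0$ and $\Psi=\sum_j\Psi_j$. By \eqref{eq:absorb}, some $U(t_0)f$ is within $\eta$ of an integrable function $g$ with $0\leq g\leq C\Psi$. Then $U(t)g\leq C\Psi$ for all $t$, and $\Psi$ is integrable on $\{w_s\leq1/2\}$. Now (ii) follows from Theorem \ref{th:conv} and dominated convergence. Under (GC), $\{|v|\geq\e\}\subset\{w_s\leq1/2\}$ for large $s$, which gives (iii).

The speed is constant between diffuse reflections. So \eqref{eq:cycle} and (GC) give, for $0<\e\leq\infty$,
\begin{equation}\label{eq:tail}
\int_{\{|v|<\e\}}\Psi_j=\int_{\{|v|<\e\}}u_j\int_0^\infty w_t\,\d t\,\d\mu\leq C\int_{\{|v|<\e\}}\max(1,|v|^{-1})\,u_j\,\d\mu .
\end{equation}
As $u_j\in\mathrm{Range}(\sK)$, \eqref{eq:A1} shows that $\Psi_j\in X$. Then $F=\bigcup_jF_j$, and (iv) follows from Theorem \ref{th:conv} and \eqref{eq:absorb}.
\end{proof}

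\begin{nb}
If there is no invariant density, then $\PP=0$ and (iii) says that all the mass goes to $v=0$. This is the conclusion of \cite[Theorem 8.5]{LMR}, without its hypotheses of irreducibility, local positivity and infinite mean flight time.
\end{nb}

\section{Rates of convergence}\label{sec:rates}

Let $\chi_\e$ denote multiplication by $\ind_{\{|v|\geq\e\}}$.

\begin{theo}\label{th:rate}
Assume {\rm(VIS)}, {\rm(GC)} and \eqref{eq:A1}.

{\rm(i)} For every $\e>0$, $(U(t)-\PP)\chi_\e\to0$ in operator norm.

{\rm(ii)} Let $p,q>0$ and $f\in X$. Suppose that, for all $\e>0$,
$$\sup_{(x,v')\in\Gamma_+}\kappa_{x,v'}\{|v|<\e\}\leq C\e^{p+1},\qquad\int_{\{|v|<\e\}}|f|\leq C\e^q.$$
Then $\|U(t)f-\PP f\|=O(t^{-\min(p,q)})$.
\end{theo}

\begin{proof}
(i) Group the diffuse reflections into blocks $\{3i-2,3i-1,3i\}$. Call a block \emph{successful} if it consists of three consecutive collisions. By (VIS), each block is successful with probability at least $c_0^2$, given the earlier ones. By (GC) and Lemma \ref{lem:good}, each $T_n$ is bounded in probability, uniformly over initial densities carried by $\{|v|\geq\e\}$. So, given $\eta>0$, there are $m$ and $t$ such that for all these densities the following event has probability at least $1-\eta$: two of the first $m$ blocks are successful and are completed by time $t$.

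Let $W$ be the part of $U(t)$ corresponding to this event, so that $\|(U(t)-W)\chi_\e\|\leq\eta$. Split $W$ according to the indices $i<i'\leq m$ of the first two successful blocks. By the Markov property, each term is a product $A_3A_2A_1$ of contractions:
\begin{itemize}
\item $A_1$ gives the law of $(T_{3i},Z_{3i})$ on the event that $i$ is the first successful block and $T_{3i}\leq t$;
\item $A_2$ passes from there to the law of $(T_{3i'},Z_{3i'})$ on the event that $i'$ is the next successful block and $T_{3i'}\leq t$;
\item $A_3$ runs the process until time $t$.
\end{itemize}
By Corollary \ref{cor:wc}, $A_1$ and $A_2$ are weakly compact with values in $L^1([0,t]\times\Gamma_-)$. Hence $W$ is compact. By Theorem \ref{th:exist}(iv), $\|(U(s)-\PP)W\|\to0$ as $s\to\infty$. Since $\PP U(t)=\PP$, we get $\limsup_s\|(U(s+t)-\PP)\chi_\e\|\leq2\eta$.

(ii) By \eqref{eq:tail}, $\int_{\{|v|<\e\}}\Psi_j\leq C\e^p$. Replacing $f$ by $f-\PP f$, we may assume $\PP f=0$ and $q\leq p$. Put $e(t)=\|U(t)f\|$, a nonincreasing function.

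A finite measure $\nu$ with $\nu\{|v|<\e\}\leq C\e^a$ satisfies $\int e^{-ct\min(1,|v|)}\d\nu\leq C'(1+t)^{-a}$. So (GC) gives $\|S(t)f\|=O(t^{-q})$. For $\e\leq1$ and integers $l\geq0$, put
$$a_l=\|(1-\chi_\e)S(l)(U(1)-S(1))\|.$$
This is the supremum, over initial densities, of the probability that there is a diffuse reflection in $[0,1]$, none in $(1,l+1]$, and a final speed below $\e$. Summing over the index of the last diffuse reflection and using \eqref{eq:Tn},
$$a_l\leq\frac{C}{1-\theta}\sup_{(x,v')}\int_{\{|v|<\e\}}e^{-cl|v|}\kappa_{x,v'}(\d v)\leq C\min\Big(\e,\frac1{l+1}\Big)^{p+1}.$$
Hence $\sum_la_l\leq C\e^p$ and $\sum_{l\geq n}a_l\leq Cn^{-p}$, with $C$ independent of $\e$. In the identity
$$U(2n)=S(2n)+\sum_{i=0}^{2n-1}S(2n-1-i)\big(U(1)-S(1)\big)U(i),$$
separate the terms $i<n$ from the terms $i\geq n$. This gives
$$\|(1-\chi_\e)U(2n)f\|\leq Cn^{-q}+C\e^pe(n).$$
Since $U(3n)f=(U(n)-\PP)U(2n)f$, we obtain
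$$e(3n)\leq\Big(\|(U(n)-\PP)\chi_\e\|+2C\e^p\Big)e(n)+2Cn^{-q}.$$
Fix $\e$ small. By (i), the bracket is at most $3^{-q}/2$ for large $n$. Then $(3n)^qe(3n)\leq\frac12n^qe(n)+C'$. So $n^qe(n)$ is bounded along the powers of $3$, and monotonicity concludes the proof.
\end{proof}

\begin{cor}\label{cor:gap}
Assume $0\notin V$ and {\rm(VIS)}. The semigroup is quasi-compact if and only if {\rm(GC)} holds, and in that case $\|U(t)-\PP\|\leq Ce^{-\gamma t}$ for some $C,\gamma>0$. This applies whenever $0\notin V$ and $\essinf\beta>0$.
\end{cor}

\begin{proof}
Here \eqref{eq:A1} is automatic and $\chi_\e=1$ for small $\e$. Under (GC), $\|U(t)-\PP\|\to0$ with $\PP$ of finite rank, and the semigroup law makes the decay exponential. Conversely, if $\|U(t)-W\|<1$ with $W$ compact, then $\|S(t)\|<1$ by \eqref{eq:shift}. So $\|w_t\|_\infty=\|S(t)\|$ decays exponentially.
\end{proof}

We turn to Maxwell's boundary condition: $\m(\d v)=\d v$ on $\R^d$, $\sR$ is specular, and
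$$k(x,v,v')=\mathcal M_{\Theta(x)}(v),\qquad\mathcal M_\Theta(v)=\gamma_d\,\Theta^{-(d+1)/2}e^{-|v|^2/(2\Theta)},$$
where $\gamma_d$ normalizes the flux. The temperature $\Theta(x)$ is measurable and lies between two positive constants.

\begin{cor}\label{cor:max}
For Maxwell's boundary condition the following hold.

{\rm(i)} For every measurable $\beta$ and every $f\in L^1(\A)$, $\|U(t)f-\PP f\|\to0$.

{\rm(ii)} Assume $\essinf\beta>0$, or more generally {\rm(VIS)} and {\rm(GC)}. Every bounded density $f$ satisfies $\|U(t)f-\PP f\|=O(t^{-d})$. If $f$ also vanishes near $v=0$, then $\|U(t)f-\PP f\|\geq ct^{-d}$ for some $c>0$ and all large $t$.
\end{cor}

\begin{proof}
(i) We use Sone's stationary solution \cite[Section 2.5]{Sone}. Let $u(x,v)=\beta(x)\mathcal M_{\Theta(x)}(v)$. If $x_0=x,x_1,\dots$ are the collision points of the backward billiard trajectory, then
$$\sL u(x,v)=\sum_{n\geq0}\alpha(x_0)\cdots\alpha(x_{n-1})\beta(x_n)\,\mathcal M_{\Theta(x_n)}(v).$$
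The weights do not depend on $|v|$. By Lemma \ref{lem:rec}, their sum is $1$ on trajectories in $\A$ and $0$ on the others. Also $\int_0^\infty\mathcal M_\Theta(r\omega)r^d\,\d r$ does not depend on $\Theta$. So the flux of $\Mo\sL u$ at a.e.\ boundary point is at most $1$, which gives $\sQ u\leq u$. As $\sQ$ is stochastic, $\sQ u=u$. Lemma \ref{lem:cycle} now provides an invariant function which is positive on $\A$ and bounded by a Gaussian. Thus $F=\A$, and Theorem \ref{th:conv} applies under (AC).

(ii) The upper bound is Theorem \ref{th:rate} with $p=q=d$. For the lower bound, let $B_t$ be the set of $(x,v)$ with $x-sv\in\Omega$ for all $s\in[0,t]$. On $B_t$ we have $|v|\leq D/t$ and $U(t)f(x,v)=f(x-tv,v)$, which vanishes for large $t$. On the other hand, $\PP f$ is a nonzero nonnegative combination of the $\Psi_j$, and $\int_{B_t}\Psi_j\geq\int(\tau_+-t)^+u_j\,\d\mu$ by \eqref{eq:int}. Here $u_j=\varrho_j(x)\mathcal M_{\Theta(x)}(v)$ for some $\varrho_j\geq0$. For a chord of length $\ell$,
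$$\int_0^{\ell/t}\Big(\frac\ell r-t\Big)r^d\,\d r=\frac{\ell^{d+1}}{d(d+1)}\,t^{-d}.$$
Hence $\int_{B_t}\PP f\geq ct^{-d}$.
\end{proof}

\section{Counterexamples}\label{sec:ex}

In the three examples below the domain and the reflection law are smooth, so they belong to the setting of \cite{LMR}.

\begin{exe}[The operators \eqref{eq:conj} need not be weakly compact]\label{ex:focus}
Let
$$\Omega=\{x:\ |x|<1,\ |x+\tfrac14e_d|>\tfrac14\},$$
with specular reflection and any regular $\sK$. The origin belongs to $\pO$. A ray which leaves it in a direction with $\omega_d>0$ meets the unit sphere orthogonally and comes back. It keeps doing so, and all its collisions are transversal. For odd $i$, the $(i+1)$-th collision point of a ray issued from $x\in\pO$ therefore tends to $0$ as $x\to0$, uniformly for directions in compact subsets of $\{\omega_d>0\}$. By \eqref{eq:reg}, the remaining directions have uniformly small probability.

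Let $\varphi_n$ be densities on $\Gamma_+$ whose position marginals converge to the Dirac mass at $0$. The densities $(\Mo\sR)^i\Mo\sK\varphi_n$ then have the same property. So, for odd $i$ and $j$, the images of $\varphi_n$ under \eqref{eq:conj} concentrate at $x=0$ and have no weakly convergent subsequence.

Convexity does not help. Take a smooth strictly convex domain whose boundary contains $0$, with inner normal $e_d$, and a cap of the unit sphere centred at $e_d$. With Maxwell's kernel, the same argument concentrates a fixed fraction of the mass.
\end{exe}

\begin{exe}[A periodic solution]\label{ex:periodic}
Let $d=3$ and $V=\mathbb S^2$. Write $x=(x',x_3)$, and let $\Omega$ be smooth, bounded and convex with
$$\{|x'|<3,\ 0<x_3<1\}\subset\Omega\subset\{0<x_3<1\}.$$
Let $\beta=0$ on the ceiling $\{x_3=1,|x'|<2\}$ and $\beta=1$ elsewhere. Two consecutive collisions cannot both be on the ceiling, so (GC) holds.

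On the floor and the ceiling, label a velocity by its horizontal part $p$. The flux measure is $\d p$ and the crossing time is $\ell(p)=(1-|p|^2)^{-1/2}$. Let $p_0=(1/2,0)$ and $\ell_0=\ell(p_0)$. In polar coordinates $(r,\phi)$ for $p$, the functions
$$a=\ell(r)-\ell_0,\qquad b=r\phi/\ell'(r)$$
are area-preserving coordinates centred at $p_0$. Rotate each circle $a^2+b^2=\mathrm{const}$ by a smoothly varying angle, equal to a half-turn near $p_0$ and to zero outside a small neighbourhood. This defines an area-preserving diffeomorphism $p\mapsto\tilde p$ of the unit disc. Its differential at $p_0$ is $-\mathrm{Id}$, and $\ell(p)+\ell(\tilde p)=2\ell_0$ near $p_0$.

On the ceiling, for $|x'|\leq1$, let the reflection send $p$ to $-\tilde p$. Multiplying the angle by a cut-off in $x'$, we join this law smoothly to bounce-back on the rest of $\pO$. A particle which leaves the floor near $0$, with $p$ near $p_0$, returns to it after exactly the time $2\ell_0$. Its displacement is $\Delta(p)=\ell(p)p-\ell(\tilde p)\tilde p$. We have $\Delta(p_0)=0$, and the differential of $\Delta$ at $p_0$ is twice that of $\ell(p)p$, hence invertible. So for a small disc $A$ about $0$ on the floor, there is a bounded kernel under which $x'+\Delta(p)$ is uniform on $A$ for each $x\in A$. Elsewhere take a constant kernel.

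Emit a particle from a uniform point of $A$, at a time uniform in a short interval $(-\e,0)$, and let $f$ be its density at time $0$. Then $U(2\ell_0)f=f$. But $f$ is carried near the floor and $U(\ell_0)f$ near the ceiling. Thus Theorem \ref{th:conv} fails without (VIS) or (AC), and (VIS) cannot be removed from Theorem \ref{th:exist}(iv) or Corollary \ref{cor:gap}.
\end{exe}

\begin{exe}[No invariant density, although $\beta>0$ a.e.]\label{ex:null}
Let $\Omega$ be the unit disc and $V=\mathbb S^1$, with specular reflection. Identify $\pO$ with $\R/\mathbb Z$. Describe a chord by its origin $x$ and its step $a\in(0,1)$, so that the billiard map is $(x,a)\mapsto(x+a,a)$. Let $\beta=1$ on $I=(-e^{-16},0)$, and $\beta(x)=\exp(-\mathrm{dist}(x,\{0,\frac12\})^{-2})$ elsewhere.

Outside $I$, take a constant kernel. At $x=-\e\in I$, put $\delta=(\log\frac1\e)^{-1/2}<\frac14$. With probability $\delta$ choose $a$ uniformly in $(\frac12+\e,\frac12+2\e)$, and otherwise use the constant kernel. This kernel is positive, and it is regular because $\delta\to0$ as $\e\to0$. Conditions (VIS) and \eqref{eq:A1} hold.

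Let $u$ be an invariant density of $\sQ$, with position marginal $\varrho$. Since $u\geq\beta\sK\Mo u$ and the kernel is bounded below, $\varrho\geq c>0$ on $I$. After one of the special steps from $x=-\e$, the first $\lfloor\delta/(2\e)\rfloor$ billiard collisions lie outside $I$ and within distance $\delta$ of $\{0,\frac12\}$. There $\beta\leq\e$, so with probability at least $1/2$ none of them is diffuse. Each of these chords has length at least $1$. By \eqref{eq:cycle},
$$\int\Psi\geq c'\int_0^{e^{-16}}\frac{\delta^2}{\e}\,\d\e=c'\int_0^{e^{-16}}\frac{\d\e}{\e\log(1/\e)}=\infty .$$
By Theorem \ref{th:exist}(i) there is no invariant density. So (GC) cannot be removed from Theorem \ref{th:exist}(iv).
\end{exe}

\appendix
\section{Two general lemmas}

The first lemma combines Mineka's argument \cite{Min} with Steinhaus' theorem.

\begin{lemme}\label{lem:mineka}
Let $\nu_i$ be probability measures on $\R$ with $\limsup_i\Ov(\nu_i)>0$, and let $\rho_n=\nu_1*\dots*\nu_n$. Then $\|\vartheta_s\rho_n-\rho_n\|\to0$ for every $s\in\R$.
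\end{lemme}

\begin{proof}
Let $o_i(s)=\|\nu_i\wedge\vartheta_s\nu_i\|$. By Fatou's lemma, $\limsup_io_i(s)>0$ on a set of positive measure. Fix $s$ in this set. With $b=(\delta_0+\delta_s)/2$, we have $\nu_i\geq(\nu_i\wedge\vartheta_{-s}\nu_i)*b$. Expanding the convolution product gives
$$\|\vartheta_s\rho_n-\rho_n\|\leq\E\|\vartheta_sb^{*N_n}-b^{*N_n}\|,$$
where $N_n$ is a sum of independent Bernoulli variables with means $o_1(s),\dots,o_n(s)$. Now $N_n\to\infty$ a.s., and $\|\vartheta_sb^{*N}-b^{*N}\|=O(N^{-1/2})$. So the conclusion holds for this $s$. The set of all $s$ for which it holds is a subgroup of $\R$ containing a set of positive measure. By Steinhaus' theorem it is $\R$.
\end{proof}

The second is a variant, without averaging, of Krengel's stochastic ergodic theorem \cite[Section 3.4]{Kr}.

\begin{lemme}\label{lem:abstract}
Let $U(t)$ be a stochastic $C_0$-semigroup on a $\sigma$-finite $L^1$ space, satisfying \eqref{eq:asreg} for all $f$ and $s$. Then the conclusions of Theorem \ref{th:conv} hold on that space.
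\end{lemme}

\begin{proof}
If $g$ is invariant, then $|g|\leq U(t)|g|$, and equality holds by conservation of mass. So the invariant functions form a closed sublattice, and one of them, $\Psi\geq0$, has the largest support $F$. In the irreducible case, one of $g^+,g^-$ vanishes for each invariant $g$. An invariant density is then positive a.e.\ and spans all invariant functions.

The space $L^1(F)$ is invariant. The functions with $|f|\leq C\Psi$ are dense in it and have relatively weakly compact orbits. By the mean ergodic theorem, $L^1(F)$ is the direct sum of the invariant functions and the closed span of the differences $U(s)g-g$. By \eqref{eq:asreg}, $U(t)$ converges strongly on $L^1(F)$.

For a general $f\geq0$, the mass $\|\ind_FU(t)f\|$ increases to a limit $a$. For $t\geq t_0$,
$$\|\ind_FU(t)f-U(t-t_0)\ind_FU(t_0)f\|\leq a-\|\ind_FU(t_0)f\|.$$
Hence $\ind_FU(t)f$ converges in norm to an invariant function $\PP f$. Clearly $\PP$ is a positive contractive projection, and $\PP U(t)=\PP$.

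It remains to treat the complement of $F$. Fix an integrable $g>0$ and $t_n\to\infty$, and put $f_n=U(t_n)f$. Along a subsequence, $f_n\wedge Mg$ converges weakly to some $h_M$ for every integer $M\geq1$. Let $h=\sup_Mh_M$, so that $\|h\|\leq\|f\|$. For all integers $M,M'$,
$$U(s)(f_n\wedge Mg)\leq f_n\wedge M'g+|U(s)f_n-f_n|+(MU(s)g-M'g)^+.$$
Let $n$, then $M'$, then $M$ tend to infinity. We get $U(s)h\leq h$, so $h$ is invariant and vanishes outside $F$. Thus $\int_{F^c}f_n\wedge g\to0$ along the subsequence. As $(t_n)$ was arbitrary, $\ind_{F^c}U(t)f\to0$ locally in measure.
\end{proof}

\end{document}
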